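\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Accumulation of fractional indices]{Accumulation points of the fractional indices of log Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\oFS}{\overline{\operatorname{FS}}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\OS}{\operatorname{OS}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sV}{\mathcal{V}}

\newtheorem{thm}{Theorem}[section]
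\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem*{nott}{Notation and terminology}

\begin{document}

\begin{abstract}
Alexeev proved that the fractional indices of log del Pezzo surfaces accumulate exactly at $0$ and the unit fractions. We extend his theorem to higher dimensions. For log Fano threefolds, the accumulation points are exactly $0$ and the sums of two unit fractions. In every dimension we determine all the iterated accumulation points of the saturated Fano spectrum, and we show that the $n$-dimensional Fano spectrum has order type $\omega^n$. The proofs rest on a structure theorem: a log Fano variety whose fractional index is close to $r$ is fibered by log canonical Fano pairs of bounded degree and of index exactly $r$.
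\end{abstract}

\maketitle

\section{Introduction}\label{intro_section}

This article describes where the fractional indices of log Fano varieties accumulate. By a \emph{log Fano variety} we mean a normal complex projective variety $X$ with klt singularities and with $-K_X$ ample. Its \emph{fractional index} $r(X)$ is the largest number $r$ such that $-K_X\equiv rL_X$ for a Cartier divisor $L_X$. Following Alexeev \cite{A88, A91}, we consider the \emph{Fano spectrum} and its saturation:
\begin{align*}
\FS_n&:=\{r(X)\mid X\text{ is a log Fano variety of dimension }n\},\\
\oFS_n&:=\{r/k\mid r\in\FS_n,\ k\in\Z_{>0}\}.
\end{align*}
The second set is obtained by allowing non-primitive Cartier divisors. We write $\FS_n^{\lc}$ for the analogue of $\FS_n$ in which $X$ is only required to be log canonical. The set of accumulation points of $\Sigma\subset\R$ is denoted by $\Acc\Sigma$, and $\Acc^k$ is the $k$-th iterate of this operation.

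\begin{fact}\label{fa}
\begin{enumerate}
\item \cite{A88} We have $\Acc\FS_2=\{0\}\cup\{1/k\mid k\in\Z_{>0}\}$.
\item \cite{F} The elements of $\FS_2\cap(1/2,1)$ are the numbers $(2s+t)/(4s+t)$ with $s\in\Z_{>0}$ and $t\in\{4,5,6\}$.
\item \cite{HMX} For every $n$, there is no strictly increasing sequence in $\FS_n$.
\end{enumerate}
\end{fact}

As far as we know, $\Acc\FS_n$ has not been determined for any $n\geq 3$. For threefolds the answer is the following.

\begin{thm}\label{three_thm}
We have
\[
\Acc\FS_3=\{0\}\cup\left\{\frac1a+\frac1b\,\,\bigg|\,\,a,b\in\Z_{>0}\right\}.
\]
\end{thm}

In higher dimensions the answer is given in terms of two kinds of lower-dimensional objects.

\begin{definition}\label{main_dfn}
Let $r\in\Q_{>0}$.
\begin{enumerate}
\item An \emph{$r$-compactification} is a pair $(Y,G)$ of a normal projective variety and an ample effective Cartier divisor such that, for the reduced divisor $\Gamma:=\Supp G$, the pair $(Y,\Gamma)$ is log canonical and
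\[
-(K_Y+\Gamma)\equiv rG.
\]
It is \emph{log-terminal} if the affine variety $Y\setminus\Gamma$ is klt, and \emph{prime} if $\Gamma$ is irreducible. Let $\CS_d$ be the set of $r$ for which there is a log-terminal $r$-compactification with $1\leq\dim Y\leq d$. In particular $\CS_0=\emptyset$.
\item A \emph{Fano orbifold of index $r$} is a projective log canonical pair $(Z,\Delta)$ such that the coefficients of $\Delta$ are of the form $1-1/m$ $(m\in\Z_{>0})$ and $-(K_Z+\Delta)\equiv rL$ for some ample Cartier divisor $L$. Let $\OS_d^{\lc}$ be the set of $r$ for which there is such a pair with $1\leq\dim Z\leq d$. Let $\OS_d$ be the subset given by the klt pairs.
\end{enumerate}
\end{definition}

\begin{thm}\label{main_thm}
Let $n\geq 2$.
\begin{enumerate}
\item\label{main1} For $1\leq k\leq n$, we have $\Acc^k\oFS_n=\{0\}\cup\CS_{n-k}$.
\item\label{main2} For $2\leq k\leq n$, we have $\Acc^k\FS_n=\{0\}\cup\CS_{n-k}$.
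\item\label{main3} If $n\geq 3$, then
\[
\{0\}\cup\OS_{n-2}\subset\Acc\FS_n\subset\Acc\FS_n^{\lc}=\{0\}\cup\OS_{n-2}^{\lc}.
\]
\end{enumerate}
\end{thm}

By \eqref{main1}, a positive number lies in $\CS_{n-1}$ if and only if one of its positive integral multiples lies in $\Acc\FS_n$. For $n\leq 3$ the equality in \eqref{main2} also holds with $k=1$. We do not know whether it does for $n\geq4$.

\begin{remark}\label{earlier_rmk}
\begin{enumerate}
\item The closest earlier results concern pseudo-effective thresholds of log canonical pairs, which form a set containing $\FS_n$. Han and Li \cite{HL} proved that their $k$-th accumulation points are thresholds of numerically trivial generalized pairs of dimension at most $n-k$, and Li \cite{L} bounded them by $n-k+1$. These results do not determine $\Acc\FS_n$. For $n=3$ and $k=1$, the set in \cite{HL} contains the whole of $\FS_2$, and in particular $5/7$, which Theorem \ref{three_thm} excludes.
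\item Theorem \ref{main_thm} is a counterpart of the description of the accumulation points of log canonical thresholds in \cite[Theorem 1.11]{HMX}, but the answer is different. The number $3/7$ is the log canonical threshold of the plane curve $x^2y(x+y^2)=0$, and hence an accumulation point of threefold thresholds. It is not a sum of two unit fractions.
\end{enumerate}
\end{remark}

The proof passes between the following three objects:
\begin{itemize}
\item A log Fano variety $X$ with $-K_X\equiv sL$, where $s$ is close to $r$.
\item The \emph{general triplet} $(Y,\Gamma,A)$ of a rational fibration on $X$. Here $Y$ is the normalization of the closure in $X$ of a general fiber, $\Gamma$ is a reduced divisor which arises from the indeterminacy locus, and $A$ records log discrepancies of $X$. They satisfy $K_X|_Y\sim_\Q K_Y+\Gamma-A$.
\item An $r$-compactification.
\end{itemize}
In Section \ref{fib_section} we take a fibration whose fibers have bounded degree and maximal dimension. The main point (Proposition \ref{key_prop}) is that \emph{every} coefficient of $A$ is then small. This yields the exact relation $-(K_Y+\Gamma)\sim_\Q rL|_Y$ (Theorem \ref{str_thm}). Since $Y$ is finite over $X$, the divisor $L|_Y$ is still ample and Cartier. This property is lost if one replaces $X$ by a Mori fiber space, and it is what makes the converse possible. In Section \ref{acc_section} we obtain an $r$-compactification as a cyclic cover of $Y$, and we return to log Fano varieties by taking orbifold cones. Section \ref{cor_section} contains applications: the order type of $\FS_n$, the accumulation points above $n-3$, a boundedness criterion, and a higher-dimensional form of Fact \ref{fa} (2).

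Several ingredients are borrowed. Covering families of subvarieties of bounded degree are a standard tool for Fano varieties of large volume; see \cite{M}. Lemma \ref{cover_lem} follows the use of Birkar's theorem in \cite{DC}, and Lemma \ref{base_lem} is close to results of \cite{T}. The pair $(Y,\Gamma)$ is a relative of the log leaves of \cite{AD}.

\begin{nott}
We work over $\C$ and follow \cite{KoMo, K} for singularities of pairs. A $\Q$-divisor is \emph{$\Q$-effective} if it is $\Q$-linearly equivalent to an effective one. We set
\[
\Phi:=\{1-1/m\mid m\in\Z_{>0}\}\cup\{1\}.
\]
Pullbacks of the polarizations $H$ and $L$ are denoted by the same letters.
\end{nott}

\section{Preliminaries}\label{prelim_section}

\subsection{Known results}

\begin{fact}\label{known}
\begin{enumerate}
\item\label{k_va} \cite[Theorem 1.1]{Fn1}, \cite[Theorem 8.1]{Fn2}, \cite[Lemma 7.1]{Fn3} Let $(X,B)$ be a projective log canonical pair of dimension $n$ with $-(K_X+B)$ ample, and let $L$ be an ample Cartier divisor. Then $mL$ is very ample for an integer $m$ which depends only on $n$. Moreover $H^1(X,\sO_X)=0$, so numerical and $\Q$-linear equivalence agree on $X$.
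\item\label{k_mmp} \cite{BCHM} Let $(W,\Theta)$ be a projective $\Q$-factorial klt pair with $\Theta$ big. A $(K_W+\Theta)$-minimal model program with scaling ends with a model on which the log canonical divisor is semiample if $K_W+\Theta$ is pseudo-effective, and with a Mori fiber space otherwise.
\item\label{k_bab} \cite[Theorem 1.1]{B} Log Fano varieties of a given dimension whose log discrepancies are at least $1/2$ have bounded anti-canonical volume.
\item\label{k_ckp} \cite{CKP} Let $(W,\Theta)$ be a log canonical pair with $W$ nonsingular and projective. If $K_W+\Theta$ is numerically equivalent to an effective $\Q$-divisor, then it is $\Q$-effective.
\item\label{k_adj} \cite[\S 4.1]{K}, \cite[Lemma 4.1]{HMX} Let $(Z,\Delta)$ be a log canonical pair with coefficients in $\Phi$, and let $S$ be the normalization of a component of $\lfloor\Delta\rfloor$. Then $(K_Z+\Delta)|_S=K_S+\Delta_S$ for a log canonical pair $(S,\Delta_S)$ with coefficients in $\Phi$.
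\end{enumerate}
\end{fact}

\subsection{Two consequences of the minimal model program}

\begin{lemma}\label{cover_lem}
Given $n\in\Z_{>0}$ and $\varepsilon\in\Q_{>0}$, there is a constant $w$ with the following property. Let $T$ be a nonsingular projective variety with $1\leq\dim T\leq n$, and let $\lambda$ be a big and base point free divisor such that $K_T+\varepsilon\lambda$ is not big. Then there is a dominant rational map $T\dashrightarrow T'$ such that the closure $S$ of a general fiber is irreducible, $e:=\dim S\geq1$, and $(\lambda^e\cdot S)\leq w$.
\end{lemma}

\begin{proof}
Take $\Theta\sim_\Q(\varepsilon/2)\lambda$ effective, with nonsingular support and with coefficients at most $1/2$. The divisor $K_T+\Theta$ is not pseudo-effective, so a minimal model program gives a Mori fiber space $T_1\to T'$. Let $S_1$ be a general fiber, and let $\Theta_1$ be the restriction to $S_1$ of the strict transform of $\Theta$. Since the relative Picard number is one, $\Theta_1$ is nef. Moreover $-(K_{S_1}+\Theta_1)$ is ample, and the log discrepancies of $S_1$ are at least $1/2$. By the negativity lemma, on a common resolution of $S$ and $S_1$ the pullback of $\Theta_1$ minus the pullback of $\Theta$ is effective. Therefore
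\[
(\Theta^e\cdot S)\leq(\Theta_1^e)\leq((-K_{S_1})^e),
\]
and the right side is bounded by Fact \ref{known} \eqref{k_bab}.
\end{proof}

\begin{lemma}\label{base_lem}
Let $W$ be a nonsingular projective variety, $E\subset W$ a nonsingular prime divisor, and $M$ an ample $\Q$-divisor. Assume that $K_W+E+M$ is big and that $K_E+M|_E$ is $\Q$-effective. Then $K_W+E+M\sim_\Q N\geq0$ with $\coeff_EN=0$.
\end{lemma}

\begin{proof}
Since $M$ is ample, $E+M\sim_\Q\Theta$ with $(W,\Theta)$ klt and $\Theta$ big. Run the program of Fact \ref{known} \eqref{k_mmp}. It ends with a semiample divisor, so it is enough to show that $E$ is not contracted.

Suppose that the strict transform $E'$ of $E$ is contracted by a step $W'\to W''$. Let $M'$ be the push-forward of $M$, and let $S$ be the normalization of $E'$. By \cite[Proposition 4.5]{K},
\[
(K_{W'}+E'+M')|_S\sim_\Q K_S+\Delta_S+M'|_S\quad\text{with }\Delta_S\geq0.
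\]
This divisor is negative on the contracted curves, which cover $S$. Hence $K_S+M'|_S$ is not $\Q$-effective.

Take a common resolution $p\colon\tilde W\to W$, $q\colon\tilde W\to W'$ on which the strict transform $\tilde E$ of $E$ is nonsingular. Since $E$ is nonsingular, $K_{\tilde E}+p^*M|_{\tilde E}$ is $\Q$-effective. By the negativity lemma, $q^*M'-p^*M$ is effective and $q$-exceptional, so it does not contain $\tilde E$. Thus $K_{\tilde E}+q^*M'|_{\tilde E}$ is $\Q$-effective. So is its push-forward $K_S+M'|_S$, a contradiction.
\end{proof}

\subsection{Covers and cones}

\begin{lemma}\label{cyclic_lem}
Let $(Z,\Delta)$ be a log canonical pair with coefficients in $\Phi$. Let $N\sim_\Q0$ be a $\Q$-divisor such that $m\coeff_PN\in\Z$ for every prime divisor $P$ with $\coeff_P\Delta=1-1/m$, including the case $m=1$. Then there is a finite surjective morphism $h\colon Z'\to Z$ from a normal variety such that $h^*N$ is principal and $h^*(K_Z+\Delta)=K_{Z'}+\Delta'$, where $\Delta'$ has coefficients in $\Phi$,
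\[
\Supp\Delta'\subset h^{-1}(\Supp\Delta)\quad\text{and}\quad\lfloor\Delta'\rfloor=h^{-1}(\lfloor\Delta\rfloor)_{\mathrm{red}}.
\]
The pair $(Z',\Delta')$ is log canonical, and it is klt over the klt locus of $(Z,\Delta)$.
\end{lemma}

\begin{proof}
Write $eN=\operatorname{div}\varphi$, and normalize $Z$ in the field $\C(Z)(\varphi^{1/e})$. The ramification index $e_P$ over $P$ is the denominator of $\coeff_PN$. Thus a coefficient $1-1/m$ becomes $1-e_P/m$ with $e_P\mid m$, and a coefficient $1$ stays $1$. The last assertion is \cite[Proposition 5.20]{KoMo}.
\end{proof}

Let $Y$ be a normal projective variety of positive dimension. Let $D=\sum(c_j/m_j)P_j$ be an ample $\Q$-Cartier $\Q$-divisor, with the fractions in lowest terms. We set
\[
\Delta_D:=\sum\Bigl(1-\frac1{m_j}\Bigr)P_j,\qquad R:=\bigoplus_{k\geq0}H^0(Y,\lfloor kD\rfloor).
\]
The \emph{orbifold cone} over $(Y,D)$ is the normal variety $\Proj R[y]$, where $\deg y=1$. Its ample $\Q$-Cartier prime divisor $\{y=0\}$ is denoted by $Y_\infty$. The next lemma is well known; cf.\ \cite[\S 2.4]{LZ}.

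\begin{lemma}\label{cone_lem}
Assume that $(Y,\Delta_D)$ is log canonical and that $-(K_Y+\Delta_D)\sim_\Q aD$ with $a>0$. Let $X$ be the orbifold cone over $(Y,D)$.
\begin{enumerate}
\item We have $-(K_X+Y_\infty)\sim_\Q aY_\infty$. The pair $(X,Y_\infty)$ is log canonical, and it is plt if $(Y,\Delta_D)$ is klt.
\item If $mD$ is Cartier, then so is $mY_\infty$. If $kY_\infty$ is Cartier, then every $m_j$ divides $k$.
\item Every Cartier divisor on $X$ is linearly equivalent to an integral multiple of $Y_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $mD$ be Cartier, and let the $m$-th roots of unity act on $y$. The quotient $q\colon X\to X'$ is the ordinary projective cone over $(Y,mD)$, and $q^*Y'_\infty=mY_\infty$ for the Cartier divisor $Y'_\infty$ at infinity. The other ramification divisors of $q$ are the cones over the $P_j$, with indices $m_j$. Hence
\[
K_X+Y_\infty=q^*(K_{X'}+\Delta'+Y'_\infty),
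\]
where $\Delta'$ is the cone over $\Delta_D$. Now (1) follows from the case of ordinary cones \cite[\S3.1]{K} and \cite[Proposition 5.20]{KoMo}.

Transversally to $P_j\subset Y_\infty$, the variety $X$ has a cyclic quotient surface singularity of order $m_j$, and $Y_\infty$ is a toric boundary curve, which generates the local class group. This proves (2). Finally, $X\setminus Y_\infty=\Spec R$ has trivial Picard group because $R$ is normal and positively graded. This proves (3).
\end{proof}

\section{Fibrations of bounded degree}\label{fib_section}

\subsection{General triplets}

\begin{notation}\label{X_nott}
Let $(X,B)$ be a projective log canonical pair of dimension $n$, where $B$ is a reduced divisor, possibly zero. Let $H$ be a very ample divisor with
\[
-(K_X+B)\sim_\Q\sigma H,\qquad\sigma>0.
\]
By a general projection we fix a finite morphism $X\to\pr:=\pr^{n+1}$ which is birational onto its image and pulls $\sO(1)$ back to $H$.
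\end{notation}

\begin{definition}\label{triplet_dfn}
A \emph{fibration} of $X$ is a dominant rational map from $X$ whose general fiber is irreducible of dimension $d\geq1$. The target may be a point. We represent it by a log resolution $\pi\colon W\to X$ of $(X,B)$ and a morphism $f\colon W\to T$ with connected fibers onto a nonsingular projective variety. Its \emph{degree} is $(H^d\cdot F)$, where $F$ is a general fiber of $f$.

Let $E=\sum E_j$ be the sum of the strict transform of $B$ and of all the $\pi$-exceptional prime divisors. Write
\[
K_W+E=\pi^*(K_X+B)+A_W,\qquad A_W=\sum a_jE_j.
\]
The $a_j$ are log discrepancies, so $A_W$ is effective and $\pi$-exceptional. Let $Y$ be the normalization of $\pi(F)$, and let $\mu\colon F\to Y$ be the induced birational morphism. We set
\[
\Gamma:=\mu_*(E|_F),\qquad A:=\mu_*(A_W|_F),
\]
and we call $(Y,\Gamma,A)$ a \emph{general triplet} of the fibration.
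\end{definition}

The triplet does not change if $W$ and $T$ are replaced by higher models. The divisor $\Gamma$ is reduced, and $A$ is effective with support in $\Gamma$. Restricting to $F$ gives
\begin{equation}\label{adj_eq}
K_F+(E-A_W)|_F=\mu^*(K_Y+\Gamma-A),\qquad K_Y+\Gamma-A\sim_\Q-\sigma H.
\end{equation}
In particular, all the log discrepancies of $(Y,\Gamma-A)$ are nonnegative. If $d=n$, then the triplet is $(X,B,0)$.

\begin{example}
Let $X=\pr(1,1,2m,3m)$ and $B=0$. Then $L_X=\sO(6m)$ and $r(X)=5/6+1/(3m)$. For the pencil $|\sO(1)|$ we have $Y=\pr(1,2,3)$, $\Gamma\in|\sO_Y(1)|$, $A=(2/m)\Gamma$ and $L_X|_Y\sim6\Gamma$. The pair $(Y,6\Gamma)$ is a $(5/6)$-compactification.
\end{example}

\subsection{The polarization of the base}\label{base_section}

In this subsection we fix a positive integer $v$ and a fibration with $d<n$ and of degree at most $v$. Let $Q:=H^0(\pr,\sO(v))$. For general $t\in T$, let $\bar F_t\subset\pr$ be the image of the fiber, and let $I_t\subset Q$ be the space of forms which vanish on it. Since $\deg\bar F_t\leq v$, the common zero set of $I_t$ is $\bar F_t$. Thus $t\mapsto I_t$ is a generically injective rational map to a Grassmannian. After modifying $T$ and $W$, we assume that it is a morphism. We obtain an exact sequence of vector bundles
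\[
0\to\sI\to Q\otimes\sO_T\to\sE\to0.
\]
The divisor class $\lambda:=\det\sE$ is big and base point free.

\begin{lemma}\label{bezout_lem}
There is a constant $c_1=c_1(n,v)$ with the following property. Let $T\dashrightarrow T'$ be a dominant rational map such that the closure $S$ of a general fiber is irreducible of dimension $e$. Then the fibration $X\dashrightarrow T'$ has degree at most $c_1(\lambda^e\cdot S)$.
\end{lemma}

\begin{proof}
Let $Z\subset S\times\pr$ be the closure of the union of the $\{t\}\times\bar F_t$ for general $t\in S$. The degree in question is $(H^{d+e}\cdot Z)$. The bundle $\sI\otimes\lambda$ is an exterior power of $\sI^\vee$, hence is globally generated. Its sections are sections of $N:=\lambda\boxtimes\sO(v)$, and $Z$ is an irreducible component of their common zero set in $S\times\pr$. So there is a chain of subvarieties
\[
S\times\pr=Z_0\supset Z_1\supset\dots\supset Z_l=Z
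\]
in which $Z_{i+1}$ is a component of the zero divisor of a section of $N|_{Z_i}$. Since $N$ and $N-H$ are nef, we get
\[
(H^{d+e}\cdot Z)\leq(N^{d+e}\cdot Z)\leq(N^{e+n+1}\cdot Z_0)=\binom{e+n+1}{e}v^{n+1}(\lambda^e\cdot S).\qedhere
\]
\end{proof}

\begin{lemma}\label{wronski_lem}
There is a positive integer $c=c(n,v)$ such that
\[
c\bigl(K_W-f^*K_T+(d+2)H\bigr)-f^*\lambda
\]
is linearly equivalent to an effective divisor.
\end{lemma}

\begin{proof}
We use the classical generalized Wronskian. Choose general homogeneous coordinates $z_0,\dots,z_{n+1}$ on $\pr$. Put $x_j:=z_j/z_0$, and let $H_0$ be the divisor of $z_0$ on $W$. Then $x_1,\dots,x_d$ is a transcendence basis of $\C(W)$ over $\C(T)$. Let $\partial_1,\dots,\partial_d$ be the dual $\C(T)$-derivations. Their field of constants is $\C(T)$, since $f$ has connected fibers.

A wedge product of $k$ of the forms $dx_j$ has poles bounded by $(k+1)H_0$. In particular, $dx_1\wedge\dots\wedge dx_d$ defines a nonzero map $f^*\omega_T\to\omega_W((d+1)H_0)$. Let $R$ be its zero divisor, and set
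\[
N:=R+H_0\sim K_W-f^*K_T+(d+2)H.
\]
If $\eta$ is a local generator of $\omega_T$ and $g$ is a local regular function on $W$, then
\[
\partial_jg=\frac{dx_1\wedge\dots\wedge dg\wedge\dots\wedge dx_d\wedge f^*\eta}{dx_1\wedge\dots\wedge dx_d\wedge f^*\eta}
\]
has poles bounded by $R$. By the Leibniz rule, $\partial_j$ maps $\sO_W(kN)$ into $\sO_W((k+2)N)$ for every $k\geq0$.

Let $\rho\leq\dim Q$ be the rank of $\sE$. The map $q\mapsto q/z_0^v$ embeds the generic fiber of $\sE$ into $\C(W)$ as a $\C(T)$-vector space. Let $e_1,\dots,e_\rho$ be a basis of the image. Let $V_k\subset\C(W)^\rho$ be the $\C(W)$-span of the derivatives of order at most $k$ of the vector $(e_1,\dots,e_\rho)$. These spaces increase strictly until they are stable under all the $\partial_j$, so $V_{\rho-1}$ is stable. The reduced echelon basis of a stable subspace has entries in $\C(T)$. As the $e_i$ are linearly independent over $\C(T)$, it follows that $V_{\rho-1}=\C(W)^\rho$. Hence there are monomials $\theta_1,\dots,\theta_\rho$ in the $\partial_j$, of order less than $\rho$, such that $\det(\theta_ie_j)\neq0$.

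The $\theta_i$ are $\C(T)$-linear. Therefore the homomorphism
\[
Q\otimes\sO_W\to\sO_W((v+2\rho)N)^{\oplus\rho},\qquad q\otimes1\mapsto\bigl(\theta_i(q/z_0^v)\bigr)_i,
\]
factors through $f^*\sE$, and the induced map on $f^*\sE$ is generically an isomorphism. Its determinant is a nonzero section of $\rho(v+2\rho)N-f^*\lambda$. We can take $c:=(v+2\dim Q)\dim Q$.
\end{proof}

\begin{proposition}\label{key_prop}
Let $\varepsilon$ be a rational number with $0<\varepsilon\leq1/(2c)$ such that $K_T+\varepsilon\lambda$ is big. Then a general triplet satisfies
\[
(A\cdot H^{d-1})\leq2c(d+2)\,\varepsilon\,(H^d\cdot Y).
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $C:=2c(d+2)$. We construct an effective $\Q$-divisor $D$ on $W$ with
\begin{equation}\label{D_eq}
D\sim_\Q CH-f^*\lambda.
\end{equation}
Add $cf^*(K_T+\varepsilon\lambda)$ and $(1/2-c\varepsilon)f^*\lambda$ to the divisor of Lemma \ref{wronski_lem}, and multiply by $2$. This shows that $2cK_W+CH-f^*\lambda$ is $\Q$-effective. Let $\Lambda\in|f^*\lambda|$ be a general member. It has no $\pi$-exceptional component. Since $-K_X$ is $\Q$-effective, pushing forward gives $CH\sim_\Q\pi_*\Lambda+D_X$ on $X$ with $D_X\geq0$. Then $D:=\pi^*(\pi_*\Lambda+D_X)-\Lambda$ is effective and satisfies \eqref{D_eq}.

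\emph{Step 2.} We claim that
\begin{equation}\label{a_eq}
a_j\leq\varepsilon\coeff_{E_j}D\qquad\text{whenever }(E_j\cdot H^{d-1}\cdot F)>0.
\end{equation}
Such a divisor $E_j$ dominates $T$, and $d-1$ general affine coordinates form a transcendence basis of $\C(E_j)$ over $\C(T)$. The wedge product of their differentials gives a nonzero section of $K_{E_j}+(dH-f^*K_T)|_{E_j}$. Therefore $K_{E_j}+(dH+\varepsilon f^*\lambda)|_{E_j}$ is $\Q$-effective.

On $W$ write $H\sim_\Q M_0+Z$ with $M_0$ ample and $Z\geq0$. For $\eta\in\Q_{>0}$ and $k\gg0$, Lemma \ref{base_lem} applies to $E_j$ and $M:=\varepsilon f^*\lambda+kH+\eta M_0$. We obtain $N\geq0$ with $N\sim_\Q K_W+E_j+M$ and $\coeff_{E_j}N=0$. By \eqref{D_eq} and the definition of $A_W$, the divisor
\[
P:=N+(E-E_j)+\varepsilon D+\eta Z-A_W
\]
is $\Q$-linearly equivalent to a multiple of $H$. Hence $P=\pi^*\pi_*P$. Since $A_W$ is exceptional, $\pi_*P$ is effective, and so $P$ is effective. Its coefficient along $E_j$ gives
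\[
a_j\leq\varepsilon\coeff_{E_j}D+\eta\coeff_{E_j}Z.
\]
Letting $\eta\to0$ proves \eqref{a_eq}.

\emph{Step 3.} By \eqref{a_eq} and \eqref{D_eq},
\[
(A\cdot H^{d-1})=\sum_ja_j(E_j\cdot H^{d-1}\cdot F)\leq\varepsilon(D\cdot H^{d-1}\cdot F)=\varepsilon C(H^d\cdot F).\qedhere
\]
\end{proof}

\subsection{The structure theorem}

\begin{lemma}\label{limit_lem}
For $i\in\Z_{>0}$, let $(X_i,B_i)$, $H_i$ and $\sigma_i$ be as in Notation \ref{X_nott}, with $n$ fixed. Let $(Y_i,\Gamma_i,A_i)$ be a general triplet of a fibration of $X_i$ with $\dim Y_i=d$. Assume that $(H_i^d\cdot Y_i)$ is bounded, that $(A_i\cdot H_i^{d-1})\to0$, and that $\sigma_i\to\sigma>0$. Then $\sigma\in\Q$. Moreover, after passing to a subsequence, $(Y_i,\Gamma_i)$ is log canonical and $-(K_{Y_i}+\Gamma_i)\sim_\Q\sigma H_i$.
\end{lemma}

\begin{proof}
\emph{Step 1.} The genus formula for a general curve section of $Y_i$ gives $((K_{Y_i}+(d-1)H_i)\cdot H_i^{d-1})\geq-2$. So $(\Gamma_i\cdot H_i^{d-1})$ is bounded by \eqref{adj_eq}. Thus the images of $Y_i$ and $\Gamma_i$ in $\pr$ are parametrized by a Chow variety of finite type, and $Y_i$ is the normalization of its image.

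Take a minimal closed subset of the parameter space which contains infinitely many terms of the sequence. Normalize and resolve the geometric generic member, and spread the result out over an \'etale cover of an open subset. After passing to a subsequence, we get a smooth projective family over a connected base, with a morphism to $\pr$ and a relative simple normal crossing divisor $\sum_{k\in J\sqcup J'}D_k$, such that:
\begin{itemize}
\item for each $i$, some fiber $\tilde Y_i$ is a log resolution of $(Y_i,\Gamma_i)$;
\item on $\tilde Y_i$, the $D_k$ with $k\in J$ are the strict transforms of the components of $\Gamma_i$, and the $D_k$ with $k\in J'$ are the exceptional prime divisors.
\end{itemize}

\emph{Step 2.} Consider the affine space
\[
\sV:=\Bigl\{((b_k),\tau)\in\R^{J\sqcup J'}\times\R\,\Bigm|\,K_{\tilde Y_i}+\sum b_kD_k+\tau H_i\equiv0\Bigr\}.
\]
It is defined over $\Q$. It does not depend on $i$, because the condition can be read in $H^2(\tilde Y_i,\R)$. The projection $\sV\to\R^J$ is injective. Indeed, assume that $\sum_{k\in J'}c_kD_k+\tau H_i\equiv0$. Intersecting with $H_i^{d-1}$ gives $\tau=0$, and then all the $c_k$ vanish by the negativity lemma.

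The pullback of $K_{Y_i}+\Gamma_i-A_i$ defines a point $((b_{k,i}),\sigma_i)\in\sV$ with all $b_{k,i}\leq1$. For $k\in J$ we have $0\leq1-b_{k,i}\leq(A_i\cdot H_i^{d-1})$, so $b_{k,i}\to1$. By the injectivity, these points converge to a point $((b_k),\sigma)\in\sV$, which is the unique point over $(1,\dots,1)\in\R^J$. This point is therefore rational. It satisfies $b_k\leq1$ for all $k$.

\emph{Step 3.} Fix $i$. Take a general effective $\Theta\sim_\Q\sigma H_i$ on $\tilde Y_i$ such that $(\tilde Y_i,\sum\max\{b_k,0\}D_k+\Theta)$ is log canonical. The log canonical divisor of this pair is numerically equivalent to the effective exceptional divisor $N_0:=\sum\max\{-b_k,0\}D_k$. By Fact \ref{known} \eqref{k_ckp}, it is $\Q$-linearly equivalent to some $N\geq0$. Since $(N\cdot H_i^{d-1})=0$, the divisor $N$ is exceptional, and $N=N_0$ by the negativity lemma. Hence
\[
K_{\tilde Y_i}+\sum b_kD_k\sim_\Q-\sigma H_i.
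\]
It follows that $K_{Y_i}+\Gamma_i\sim_\Q-\sigma H_i$, and that $K_{\tilde Y_i}+\sum b_kD_k$ is the pullback of $K_{Y_i}+\Gamma_i$. As $b_k\leq1$, the pair $(Y_i,\Gamma_i)$ is log canonical.
\end{proof}

\begin{thm}\label{str_thm}
Fix $n\in\Z_{>0}$ and $r\in\R_{>0}$. There are $\delta\in(0,r)$ and $V>0$ with the following property. Let $(X,B)$ be a projective log canonical pair of dimension $n$ with $B$ reduced, and let $L$ be an ample Cartier divisor such that
\[
-(K_X+B)\equiv sL,\qquad|s-r|<\delta.
\]
Then $r\in\Q$, $s\geq r$, and $X$ has a fibration whose general triplet $(Y,\Gamma,A)$, with $d:=\dim Y$, satisfies the following:
\begin{enumerate}
\item\label{str1} $(L^d\cdot Y)\leq V$.
\item\label{str2} The pair $(Y,\Gamma)$ is log canonical, and
\[
-(K_Y+\Gamma)\sim_\Q rL,\qquad A\sim_\Q(s-r)L.
\]
\item\label{str3} If $d=n-1$, then $(s-r)(L^n)\leq V$.
\end{enumerate}
In particular, if $s\neq r$, then $d<n$ and $\Gamma\neq0$.
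\end{thm}

\begin{proof}
Suppose not. For all large $i$ there is a counterexample $(X_i,B_i,L_i,s_i)$ for $\delta=1/i$ and $V=i$. Take $m$ as in Fact \ref{known} \eqref{k_va}, and set $H_i:=mL_i$, $\sigma_i:=s_i/m$ and $\sigma:=r/m$.

Fix a positive rational number $\varepsilon_0<\sigma$. For large $i$, on a resolution $W_i$ of $X_i$ the divisor $K_{W_i}+\varepsilon_0H_i$ is not big, since its push-forward is not $\Q$-effective. By Lemma \ref{cover_lem}, the $X_i$ have fibrations of bounded degree. Let $d$ be the largest integer such that some subsequence has fibrations of bounded degree with $d$-dimensional fibers. We pass to such a subsequence, and we let the integer $v$ bound the degrees. Choose general triplets $(Y_i,\Gamma_i,A_i)$. If the fibers violating \eqref{str2} are Zariski dense, we choose one of them.

We claim that $(A_i\cdot H_i^{d-1})\to0$. If $d=n$, then $A_i=0$. Assume that $d<n$, and take $(T_i,\lambda_i)$ as in Section \ref{base_section}. Let $\varepsilon\in\Q_{>0}$. If $K_{T_i}+\varepsilon\lambda_i$ were not big for infinitely many $i$, then Lemmas \ref{cover_lem} and \ref{bezout_lem} would give fibrations of bounded degree with fibers of dimension greater than $d$. Thus $K_{T_i}+\varepsilon\lambda_i$ is big for all large $i$. The claim follows from Proposition \ref{key_prop}.

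By Lemma \ref{limit_lem} and \eqref{adj_eq}, we have $r\in\Q$, and \eqref{str2} holds along a subsequence. Since $A_i\geq0$, we get $s_i\geq r$.

Assume that $d=n-1$. The maximality of $d$ gives $(H_i^n)\to\infty$, and Lemma \ref{bezout_lem} gives $(H_i^n)\leq c_1\deg\lambda_i$. On the curve $T_i$, the divisor $K_{T_i}+\varepsilon_i\lambda_i$ is big for $\varepsilon_i:=3/\deg\lambda_i$, and $\varepsilon_i\to0$. Proposition \ref{key_prop} and \eqref{str2} now give
\[
\sigma_i-\sigma\leq2c(d+2)\varepsilon_i\leq6cc_1(d+2)/(H_i^n)
\]
for large $i$. So $(s_i-r)(L_i^n)$ is bounded.

Thus all the assertions hold for $X_i$ with $V=i$ when $i$ is large, a contradiction. For the last sentence, note that $A\neq0$ if $s\neq r$.
\end{proof}

\section{Determination of the accumulation points}\label{acc_section}

\subsection{From accumulation points to compactifications}

\begin{lemma}\label{curve_lem}
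\begin{enumerate}
\item\label{curve1} We have $\CS_1=\{1/k\mid k\in\Z_{>0}\}$ and
\[
\OS_1=\OS_1^{\lc}=\{1/a+1/b\mid a,b\in\Z_{>0}\}.
\]
\item\label{curve2} Let $(Z,\Delta)$ be a projective log canonical pair of dimension $d$, with coefficients in $\Phi$ and with $\lfloor\Delta\rfloor\neq0$. If $-(K_Z+\Delta)\equiv rL$ with $r>0$ and $L$ ample and Cartier, then $r\in\OS^{\lc}_{\max\{1,d-1\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A one-dimensional $r$-compactification is $(\pr^1,kP)$ for a point $P$, and $r=1/k$. The set $U:=\{1/a+1/b\}$ contains $1$ and is closed under division by positive integers. It is contained in $\OS_1$, as one sees from $\pr^1$ with two boundary points.

Conversely, let $(Z,\Delta)$ be a curve with coefficients in $\Phi$ and with $\chi:=-\deg(K_Z+\Delta)>0$. Then $Z=\pr^1$ and $\Delta$ has at most three points. If it has at most two, then $\chi$ is of the form $1/a+1/b$ or $1/a$. If it has three, then the orders are $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and $\chi=1/m$, $1/6$, $1/12$ or $1/30$. In all cases $\chi/\deg L\in U$. This proves \eqref{curve1}, and also \eqref{curve2} for $d=1$. For $d\geq2$, apply Fact \ref{known} \eqref{k_adj} repeatedly, until the reduced part of the boundary vanishes or the dimension is one.
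\end{proof}

\begin{proposition}\label{upper_prop}
Let $r>0$.
\begin{enumerate}
\item\label{upper1} If $r\in\Acc\oFS_n$ or $r\in\Acc\CS_n$, then $r\in\CS_{n-1}$.
\item\label{upper2} If $n\geq3$ and $r\in\Acc\FS_n^{\lc}$, then $r\in\OS_{n-2}^{\lc}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{upper1} Take an element $s\neq r$ of the given set, so close to $r$ that Theorem \ref{str_thm} applies in all dimensions up to $n$. In the first case $s$ comes from a log Fano variety $X$ with $-K_X\equiv sL$, and we put $G_X:=0$. In the second case it comes from a log-terminal $s$-compactification $(X,G_X)$, and we put $L:=G_X$. Let $B:=\Supp G_X$, and let $(Y,\Gamma,A)$ be given by Theorem \ref{str_thm}. Then $s>r$ and $d=\dim Y\leq n-1$.

In the notation of Definition \ref{triplet_dfn}, the support of $\pi^*G_X$ lies in $E$. It contains every $E_j$ with $a_j=0$, since $X\setminus B$ is klt. Hence the effective divisor $A+G_X|_Y$ has support exactly $\Gamma$, and $Y\setminus\Gamma$ is klt by \eqref{adj_eq}. This divisor is $\Q$-linearly equivalent to a positive multiple of $L$. Rescaling it, we obtain an effective $\Q$-divisor $G\sim_\Q L$ on $Y$ with support $\Gamma$.

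Apply Lemma \ref{cyclic_lem} to $(Y,\Gamma)$ and $N:=G-L$. On the resulting cover $h\colon Y'\to Y$, the divisor $h^*G\sim h^*L$ is Cartier, and the boundary is $\Supp h^*G$. Thus $(Y',h^*G)$ is a log-terminal $r$-compactification, and $r\in\CS_d\subset\CS_{n-1}$.

\eqref{upper2} Theorem \ref{str_thm} gives a log canonical pair $(Y,\Gamma)$ of dimension at most $n-1$, with $\Gamma\neq0$ reduced and $-(K_Y+\Gamma)\sim_\Q rL$. Apply Lemma \ref{curve_lem} \eqref{curve2}.
\end{proof}

\subsection{From compactifications to accumulation points}

\begin{proposition}\label{lower_prop}
Let $(Y,G)$ be an $r$-compactification of dimension $d$, and let $n>d$.
\begin{enumerate}
\item\label{lower1} If $(Y,G)$ is log-terminal, then $r\in\Acc^{n-d}\oFS_n$.
\item\label{lower2} Assume that $(Y,G)$ is prime or that $n\geq d+2$. Then $r\in\Acc^{n-d}\FS_n^{\lc}$. If moreover $(Y,G)$ is log-terminal, then $r\in\Acc^{n-d}\FS_n$.
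\end{enumerate}
\end{proposition}

\begin{proof}
Write $G=\sum g_j\Gamma_j$. Let $m$ be a positive common multiple of the $g_j$, and let $D:=G/m$. Then $\Delta_D=\Gamma-D$ and
\[
-(K_Y+\Delta_D)\sim_\Q(rm+1)D.
\]
The pair $(Y,\Delta_D)$ is log canonical. It is klt if $(Y,G)$ is log-terminal, because $G$ is Cartier with support $\Gamma$. Let $X$ be the orbifold cone over $(Y,D)$. By Lemma \ref{cone_lem}, the divisor $mY_\infty$ is Cartier and
\[
-K_X\sim_\Q\Bigl(r+\frac2m\Bigr)mY_\infty,\qquad-(K_X+Y_\infty)\sim_\Q\Bigl(r+\frac1m\Bigr)mY_\infty.
\]
The first relation proves \eqref{lower1} for $n=d+1$. The second shows that $(X,mY_\infty)$ is a prime $(r+1/m)$-compactification of dimension $d+1$, which is log-terminal if $(Y,G)$ is. By induction on $n-d$, it only remains to prove \eqref{lower2} when $(Y,G)$ is prime and $n=d+1$.

Let $G=g\Gamma$. This time we take $m$ coprime to $g$, and again $D:=G/m$. Then $\Delta_D=(1-1/m)\Gamma$ and $-(K_Y+\Delta_D)\sim_\Q(rm+1/g)D$. By Lemma \ref{cone_lem}, the orbifold cone $X$ is log canonical, it is klt in the log-terminal case, and its Picard group is generated by $mY_\infty$. Therefore
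\[
r(X)=r+\frac{g+1}{gm}.
\]
These numbers decrease to $r$ as $m\to\infty$.
\end{proof}

\begin{lemma}\label{orb_lem}
Let $(Z,\Delta)$ be a Fano orbifold of index $r$. Then there is a prime $r$-compactification of dimension $\dim Z+1$. If $(Z,\Delta)$ is klt, then it can be chosen log-terminal.
\end{lemma}

\begin{proof}
Write $r=a/g$ in lowest terms, and let $N:=g(K_Z+\Delta)+aL\sim_\Q0$. By Lemma \ref{cyclic_lem} we may assume that $N$ is principal. Choose integers $u$, $u'$ with $ua+u'g=1$, and set $D:=-u(K_Z+\Delta)+u'L$. Then
\[
gD-L=-uN,\qquad aD+(K_Z+\Delta)=u'N.
\]
So $gD$ is ample and Cartier. Along any prime divisor, the denominator of $D$ divides that of $\Delta$ by definition, and the converse holds by the second equality. Thus $\Delta_D=\Delta$. Let $Y$ be the orbifold cone over $(Z,D)$. By Lemma \ref{cone_lem}, the pair $(Y,gZ_\infty)$ has the required properties.
\end{proof}

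\subsection{Proofs of the main theorems}

We note that $\Acc^{k+1}\Sigma\subset\Acc^k\Sigma$ for $k\geq1$, since $\Acc^k\Sigma$ is closed.

\begin{proof}[Proof of Theorem \ref{main_thm}]
Proposition \ref{upper_prop} \eqref{upper1} and induction on $k$ give
\[
\Acc^k\FS_n\subset\Acc^k\oFS_n\subset\{0\}\cup\CS_{n-k}.
\]
By Proposition \ref{lower_prop}, the set $\CS_{n-k}$ is contained in $\Acc^k\oFS_n$, and in $\Acc^k\FS_n$ if $k\geq2$. One-dimensional compactifications are prime, so $\CS_1\subset\Acc^{n-1}\FS_n$ and hence $0\in\Acc^n\FS_n$. This proves \eqref{main1} and \eqref{main2}.

Lemma \ref{orb_lem} and Proposition \ref{lower_prop} \eqref{lower2} give $\OS_{n-2}\subset\Acc\FS_n$ and $\OS^{\lc}_{n-2}\subset\Acc\FS^{\lc}_n$. Together with Proposition \ref{upper_prop} \eqref{upper2}, this proves \eqref{main3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three_thm}]
Combine Theorem \ref{main_thm} \eqref{main3} with Lemma \ref{curve_lem} \eqref{curve1}.
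\end{proof}

By Lemmas \ref{curve_lem} and \ref{orb_lem} we have $\CS_2=\OS_1$. Hence $\Acc\oFS_3=\Acc\FS_3$.

\section{Some properties of the Fano spectrum}\label{cor_section}

\subsection{The order type and the large accumulation points}

\begin{corollary}
For $n\geq2$, the set $\FS_n$ with the decreasing order has order type $\omega^n$. Moreover $\Acc^{n-1}\FS_n=\Acc\FS_2$, and $\Acc^{n-2}\FS_n=\Acc\FS_3$ if $n\geq3$.
\end{corollary}

\begin{proof}
The two equalities follow from Theorem \ref{main_thm} and the descriptions of $\CS_1$ and $\CS_2$. Let $\Sigma$ be the closure of $\FS_n$ in $(0,\infty)$. By Fact \ref{fa} (3), the set $\Sigma$ with the decreasing order is isomorphic, as an ordered topological space, to an ordinal $\alpha$. The $(n-1)$-th derived set of $\alpha$ consists of the nonzero multiples of $\omega^{n-1}$ below $\alpha$. It corresponds to $\{1/k\mid k\in\Z_{>0}\}$, which has type $\omega$ and is cofinal in $\Sigma$. Hence $\alpha=\omega^n$. The subset $\FS_n$ contains all the isolated points of $\Sigma$, so it has type $\omega^n$ as well.
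\end{proof}

\begin{corollary}
For $n\geq3$ we have
\[
\Acc\FS_n\cap(n-3,\infty)=\left\{n-3+\frac1a+\frac1b\,\,\bigg|\,\,a,b\in\Z_{>0}\right\}.
\]
\end{corollary}

\begin{proof}
We may assume that $n\geq4$. Let $X$ be an $n$-dimensional log Fano variety with $-K_X\equiv sL$ and $s>n-3$. By \cite[Main Theorem]{Am}, the system $|L|$ is nonempty and $(X,S)$ is plt for a general $S\in|L|$. Thus $s-1\in\oFS_{n-1}$. Conversely, Lemma \ref{cone_lem} with $D$ Cartier gives $\oFS_{n-1}+1\subset\FS_n$. By induction,
\[
\FS_n\cap(n-3,\infty)=\oFS_3+(n-3).
\]
The assertion follows from Theorem \ref{three_thm} and $\Acc\oFS_3=\Acc\FS_3$.
\end{proof}

\subsection{Bounded families and series}

\begin{corollary}
Let $0<\alpha\leq\beta$. The log Fano threefolds $X$ with $r(X)\in[\alpha,\beta]$ form a bounded family if and only if $[\alpha,\beta)$ contains no number $1/a+1/b$ with $a$, $b\in\Z_{>0}$.
\end{corollary}

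\begin{proof}
By Theorem \ref{three_thm} and Fact \ref{fa} (3), the condition on the interval says that $\FS_3\cap[\alpha,\beta]$ is finite. In a bounded family $((-K_X)^3)$ is bounded. Then so is $(L_X^3)$, and $r(X)=(-K_X\cdot L_X^2)/(L_X^3)$ takes finitely many values.

Conversely, fix $r=r(X)$, and fix $m>r$ such that $mL_X$ is very ample for all such $X$. For a general $\Theta\in|mL_X|$, the pair $(X,(r/m)\Theta)$ is klt with numerically trivial log canonical divisor. For such pairs, with fixed dimension and coefficient, the volume of the boundary is bounded \cite[Theorem B]{HMX}. Thus the embeddings given by $|mL_X|$ have bounded degree.
\end{proof}

The numbers in Fact \ref{fa} (2) can be written as $1/2+(t/2)/(4s+t)$. The same pattern appears in every dimension.

\begin{corollary}
Let $n\geq2$, and let $r>0$ with $r\notin\CS_{n-2}$. $($For $n=3$ this means that $1/r\notin\Z$.$)$ Then there are $\delta>0$ and a finite set $\Sigma\subset\Q_{\geq0}$ such that every $n$-dimensional log Fano variety $X$ with $|r(X)-r|<\delta$ satisfies
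\[
r(X)=r+\frac{t}{(L_X^n)}\qquad\text{for some }t\in\Sigma.
\]
\end{corollary}

\begin{proof}
Take $\delta$ and $V$ as in Theorem \ref{str_thm}, and assume that $r(X)\neq r$. Then $r\in\Q$, and the proof of Proposition \ref{upper_prop} shows that $r\in\CS_d$, where $d<n$ is the dimension of the fibers. Hence $d=n-1$. By Theorem \ref{str_thm} \eqref{str3}, the number
\[
t:=(r(X)-r)(L_X^n)=(-K_X\cdot L_X^{n-1})-r(L_X^n)
\]
lies in the finite set $(\Z+r\Z)\cap[0,V]$.
\end{proof}

\end{document}
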